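# On the Maximal Capacity of DNA Labeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *DNA labeling*, a molecule is read through the positions at which $k$ chosen patterns, the *labels*, appear in it. The *labeling capacity* is the information rate of this readout. Hanania, Bar-Lev, Nogin, Shechtman and Yaakobi asked for the largest capacity of $k$ labels of length $\ell$, and for the labels that attain it. We prove that if such labels, over any alphabet, have capacity $\log_2\lambda$, then $\lambda^{(\ell-1)/2}(\lambda-1)\le k$. This solves the problem for every odd $\ell$ and every $k$ smaller than the alphabet size, and the answer is the capacity of a run-length limited constraint. We then solve the problem for every $k\ge2$ and every alphabet whenever $\ell\ge k^C$, where $C$ is an absolute constant. In both cases we obtain the exact maximum and, for $k\ge2$, all the optimal sets of labels.

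## I. Introduction

Fluorescent markers can be attached to a DNA molecule wherever a prescribed pattern appears. An image of the marked molecule reveals part of its content without sequencing, and methods such as optical mapping rest on this idea [1]. Patterns that must be told apart need different dyes. Only a few patterns can therefore be used, and they should be chosen to carry as much information as possible.

Hanania et al. [2] modeled this process as follows. Given $k$ labels, a sequence is mapped to a sequence over $\{0,\dots,k\}$ that records which label, if any, starts at each position. For example, the labels $ACA$ and $AGA$ map $TACAGACAT$ to $(0,1,0,2,0,1,0,0,0)$. The labeling capacity is the exponential growth rate of the number of possible outputs. Their paper ends with the problem of finding $t(k,\ell,q)$, the maximal capacity of $k$ labels of length $\ell$ over $q$ letters, together with the labels that attain it.

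This problem was solved in [2] for one label of length at most five and for two labels of length two. Wu, Cao, Liu and Bai [3] settled the case of one label of any length. At the other extreme, the number of labels needed for the full capacity $\log_2q$ was found in [2] for $\ell\le2$. It was bounded for longer labels by Hofmeister et al. [4] and by Cao, Wei and Zhang [5]. A related question, on infinite words covered by copies of a single word, was answered by Polley and Staiger [6]. To our knowledge, no exact value of $t(k,\ell,q)$ below $\log_2q$ has been published for $k\ge2$ and $\ell\ge3$.

Our first result (Theorem 2) is that $k$ labels of length $\ell$ with capacity $\log_2\lambda$ always satisfy
$$\lambda^{(\ell-1)/2}(\lambda-1)\le k.$$
The case $k=1$ is the bound of [3]. For odd $\ell$ and $k<q$ the bound is attained, and for $k\ge2$ the optimal set is unique up to renaming the letters. For example, the best three DNA labels of length five are $AACAA$, $AAGAA$ and $AATAA$, and $t(3,5,4)\approx0.898$.

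Our second result (Theorem 3) has no condition on the alphabet or on the parity of $\ell$. Once $\ell$ exceeds a fixed power of $k$, the optimal sets are obtained by taking the $k$ shortest words that neither begin nor end with a given letter, and centering them in runs of that letter. Their capacity is given by an explicit tridiagonal determinant.

The proofs use a transfer matrix and its Perron eigenvector, as is usual for constrained systems [7]. The main difficulty is that a label may be followed by another label that starts inside its first run. Such pairs create more outputs than the bound appears to allow. We show that they also force a loss, and that the total loss always exceeds the total gain.

Section II gives the definitions. Section III computes the capacity of the sets that turn out to be optimal. Section IV proves the general bound, and Section V treats long labels.

## II. Definitions and Preliminaries

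Let $\Sigma_q$ be an alphabet of $q\ge2$ letters. The length of a word $v$ is $|v|$, and $\varnothing$ is the empty word. A word is *constant* if it equals $c^n$ for a letter $c$. The numbers of letters $c$ with which $v$ begins and ends are $a_c(v)$ and $b_c(v)$. We write $j^+=\max(j,0)$, and $[P]$ is 1 if $P$ holds and 0 otherwise. The spectral radius is denoted by $\rho$.

**Definition 1** ([2]). Let $\mathcal A=\{\alpha_1,\dots,\alpha_k\}\subseteq\Sigma_q^\ell$ be a set of $k$ labels, where $\ell\ge2$.

- The ***labeling sequence*** of $\boldsymbol x\in\Sigma_q^n$ has $i$ in each position where $\alpha_i$ starts in $\boldsymbol x$, and 0 elsewhere.
- With $F_n(\mathcal A)$ the set of labeling sequences of length $n$, the ***labeling capacity*** is
$$\mathsf{cap}(\mathcal A)=\limsup_{n\to\infty}\frac{\log_2|F_n(\mathcal A)|}{n}.$$
We put $\lambda(\mathcal A)=2^{\mathsf{cap}(\mathcal A)}$.

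**Definition 2.** An integer $j$ is an ***overlap*** of a word $v$ with a word $w$ if $j\le0$, or if the last $j$ letters of $v$ are the first $j$ letters of $w$. A negative overlap stands for a gap between the two words.

The run-length limited constraint $\mathcal C_{k+1,d,\infty}$ consists of the sequences over $\{0,\dots,k\}$ in which any two nonzero symbols are separated by at least $d$ zeros. Its capacity is the logarithm of the largest real root of $x^{d+1}-x^d-k$ [8].

**Problem 1** ([2]). Find $t(k,\ell,q)=\max\{\mathsf{cap}(\mathcal A):\mathcal A\subseteq\Sigma_q^\ell,\ |\mathcal A|=k\}$, and find the *optimal* sets, which attain this maximum.

Throughout, $u=(\ell-1)/2$, and for $0<z<1$ we put
$$\eta=1-z,\qquad \mu=z^{-1/2},\qquad \epsilon=1-\mu^{-1},\qquad p=z^{u+1}/\eta .$$
Note that $\eta=(1+\mu^{-1})\epsilon<2\epsilon$. The series $\sum_n|F_n(\mathcal A)|z^n$ has radius of convergence $1/\lambda(\mathcal A)$.

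## III. The Labeling Capacity of Centered Labels

This section introduces the sets that will be shown to be optimal.

**Definition 3.** Fix a letter $c$. A ***core*** is a nonempty word whose first and last letters differ from $c$.

- A set of labels $\alpha_i=c^{a_i}\gamma_ic^{b_i}$ is ***padded*** if each $\gamma_i$ is a core of length at most $h+1$, where $h$ is the least of all the $a_i$ and $b_i$.
- A padded set is ***centered*** if three conditions hold. Its cores are distinct and of the smallest possible total length. Every label has $|a_i-b_i|\le1$. For each core length, the numbers of labels with $a_i>b_i$ and with $a_i<b_i$ differ by at most one.

There are $q-1$ cores of length one and $(q-1)^2q^{f-2}$ cores of length $f\ge2$. Let $n_f$ be the number of cores of length $f$ among the $k$ shortest, with $n_0=0$. These cores have length at most $k$. Hence centered sets exist whenever $k<q$ or $\ell\ge3k$.

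**Example 1.** For $q=4$, $k=5$ and $\ell=7$, the following set is centered:
$$AAACAAA,\quad AAAGAAA,\quad AAATAAA,\quad AACCAAA,\quad AAACGAA.$$

**Lemma 1.** Let $\mathcal A$ be padded.

1. If $\alpha_i$ and $\alpha_j$ occur in one sequence, their cores occupy equal or disjoint intervals. If these are disjoint and that of $\alpha_i$ comes first, at least $\max(b_i,a_j)$ positions lie between them.
2. Suppose that the cores are distinct, and let $B_{ij}=z^{u-\min(b_i,a_j)}$. Then $p\rho(B)$ increases with $z$, and it equals 1 at $z=1/\lambda(\mathcal A)$.

*Proof.* Each of the two intervals $I,I'$ has $h$ letters $c$ on both sides. If they meet, both ends of $I'$ are within distance $h$ of $I$. These ends do not carry $c$, so they lie in $I$. By symmetry $I=I'$. If the intervals are disjoint, the padding of one cannot reach the other. This proves 1).

Place cores in a sequence so that these distances are respected and the outer paddings fit, and fill the other positions with $c$. The core of any label occurrence meets a placed core, so it coincides with that core. Since the cores are distinct, such placements are in bijection with labeling sequences. Thus $1/\lambda(\mathcal A)$ is the point where the matrix with entries
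$$z^{|\gamma_j|+\max(b_i,a_j)}/\eta=z^{b_i-b_j}\,pB_{ij}$$
has spectral radius 1. These entries increase with $z$, and the matrix is similar to $pB$. ∎

**Theorem 1.** Let $\mathcal A$ be centered and let $h'=\lfloor\ell/2\rfloor$. Then $\lambda(\mathcal A)$ is the largest real root of $\det D(x)$, where $D(x)$ is the tridiagonal matrix indexed by $h,\dots,h'$ with
$$D_{aa}=x^{\ell-a}+\big(1-[a=h]-[a=h']\big)x^{\ell-a-1}-n_{\ell-2a},$$
$$D_{a-1,a}=x^{\ell-a}+\lfloor n_{\ell-2a+1}/2\rfloor,\qquad D_{a,a-1}=x^{\ell-a}+\lceil n_{\ell-2a+1}/2\rceil .$$
In particular, all centered sets with the same $k,\ell,q$ have the same capacity.

*Proof.* Let $x=1/z$. For $h\le a,b\le h'$ put $K_{ab}=x^{\min(a,b)}/(x^\ell-x^{\ell-1})$, and let $N_{ab}$ count the labels with $(a_i,b_i)=(a,b)$. The matrices $pB$ and $KN$ have the same nonzero eigenvalues.

We have $x^{\ell-a}(K_{ab}-K_{a-1,b})=[a\le b]$ and $(x^{\ell-h}-x^{\ell-h-1})K_{hb}=1$. Hence $K^{-1}$ is tridiagonal, with diagonal entries $D_{aa}+n_{\ell-2a}$ and with $-x^{\ell-a}$ in positions $(a-1,a)$ and $(a,a-1)$.

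By Lemma 1, $\lambda(\mathcal A)$ is the largest real root of $\det(K^{-1}-N)$. A tridiagonal determinant depends on the off-diagonal entries only through the products of opposite entries, so this determinant equals $\det D(x)$. ∎

**Example 2.** For $k<q$, the polynomial is $x^{u+1}-x^u-k$ if $\ell$ is odd, and
$$x^{\ell+1}-\big(x^{\ell/2}+\lfloor k/2\rfloor\big)\big(x^{\ell/2}+\lceil k/2\rceil\big)$$
if $\ell$ is even. For the set of Example 1 it is $x^5(x^4-3)-(x^4+1)^2$.

## IV. A Sharp Bound for Any Number of Labels

This section proves the following theorem.

**Theorem 2.** Let $\mathcal A$ be a set of $k$ labels of length $\ell$ over any alphabet, and let $\lambda=\lambda(\mathcal A)$. Then
$$\lambda^{(\ell-1)/2}(\lambda-1)\le k.$$
For $k\ge2$, equality holds if and only if $\ell$ is odd and $\mathcal A=\{c^ud_1c^u,\dots,c^ud_kc^u\}$ for distinct letters $c,d_1,\dots,d_k$.

Together with Example 2, this gives the following.

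**Corollary 1.** If $\ell$ is odd and $k<q$, then $t(k,\ell,q)=\mathsf{cap}(\mathcal C_{k+1,(\ell-1)/2,\infty})$.

We may assume that $\lambda>1$. From now on $z=1/\lambda$, so the inequality to be proved is $kp\ge1$.

### A. A Transfer Matrix

For a label $\alpha$ and $0\le j<\ell$, let $\alpha^{(j)}$ be $\alpha$ with its first $j+1$ letters removed. It has length $2u-j$. In a minimal cover by labels, a label that overlaps its predecessor in $j$ positions keeps the next position to itself. Its successor can therefore overlap only $\alpha^{(j)}$.

The *states* are the words of length less than $\ell$ and the constant labels of $\mathcal A$. Let $G$ be a function on the states. Put $\psi(\alpha,j)=z^uG(\alpha^{(j^+)})$ for a non-constant label $\alpha$, and $\psi(c^\ell,0)=G(c^\ell)$ for a constant label. For a word $v$ of length less than $\ell$ and a non-constant label $\alpha$, define
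$$S(v,\alpha)=\eta\sum_jz^{-j}\psi(\alpha,j),\tag{1}$$
where $j$ runs over the overlaps of $v$ with $\alpha$. For a constant label define
$$S(v,c^\ell)=(z^{u+1-b}+pz)G(\varnothing)+p\sum_{\beta\in\mathcal A\setminus\{c^\ell\}}\big(\eta z^{u-\min(a+b,2u)}+z^{u+1-a}\big)\psi(\beta,a),\tag{2}$$
where $b=b_c(v)$ and $a=a_c(\beta)$. The nonnegative matrix $T$ is given by
$$(TG)(v)=p\sum_{\alpha\in\mathcal A}S(v,\alpha),\qquad (TG)(c^\ell)=S(\varnothing,c^\ell).$$

**Lemma 2.** It holds that $\rho(T)\ge1$.

*Proof.* A *piece* of a sequence is an occurrence of a non-constant label, or a maximal run $c^L$ with $L\ge\ell$ and $c^\ell\in\mathcal A$. Choose a minimal family of pieces that has the same union as all the pieces. Every label occurrence lies in this union, so the positions and contents of the chosen pieces determine the labeling sequence.

List the chosen pieces from left to right as $P_1,P_2,\dots$, and put $P_0=\varnothing$ at the start of the sequence. Let $j_i$ be the overlap between $P_{i-1}$ and $P_i$ in the sequence. Minimality of the family and maximality of the runs give the following, whenever the terms are defined:

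1. $j_i^++j_{i+1}^+<|P_i|$ for $i\ge1$.
2. If $P_i=c^L$ with $i\ge1$, then $j_i$ is negative or equals $b_c(P_{i-1})$, and $j_{i+1}$ is negative or equals $a_c(P_{i+1})$.

Call any list of pieces and overlaps with these properties, but with $P_0=v$, a *chain after $v$*. Give it the weight $\prod_{i\ge1}z^{|P_i|-j_i}$. Fix $N$ and consider only chains of at most $N$ pieces. Let $W(v)$ be the total weight of the chains after $v$. Let $pW(c^\ell)$ be the total weight of the chains after $\varnothing$ whose first piece is a run of $c$. These numbers are finite. We evaluate $\psi$ and $S$ at $G=W$.

If $P_1$ is a non-constant label $\alpha$, the rest of the list is a chain after $\alpha^{(j_1^+)}$. Since $z^\ell=p\eta z^u$, these chains have total weight at most $pS(v,\alpha)$.

Now let $P_1=c^L$. The choice $j_1=b_c(v)$ contributes the factor $z^{-b_c(v)}$, and the choices $j_1<0$ together contribute $z/\eta$. Chains with no second piece have bounded total weight. For the others there are two cases.

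- If $j_2<0$, the rest of the list has total weight at most $zW(\varnothing)$. Summing over $L\ge\ell$ contributes $pz^u$.
- Otherwise $P_2$ comes from a label $\beta\ne c^\ell$, and $j_2=a=a_c(\beta)$. The rest has total weight at most $p\eta z^{-a}\psi(\beta,a)$. Summing over $L\ge\max(\ell,j_1^++a+1)$ contributes $pz^{u+(j_1^++a-2u)^+}$.

These terms add up to $pS(v,c^\ell)$. Hence $W\le TW+R$, where the vector $R$ does not depend on $N$.

If $\rho(T)<1$, then $W\le(I-T)^{-1}R$ for all $N$. A labeling sequence is determined by a chain after $\varnothing$ and the number of positions following it, so $\sum_n|F_n(\mathcal A)|z^n$ converges. By continuity of $\rho(T)$, the same holds at a point slightly larger than $1/\lambda$, which is impossible. ∎

By the Perron–Frobenius theorem there is a nonzero $G\ge0$ with $TG=\rho(T)G$. We fix it from now on. For words of length less than $\ell$ put
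$$H(v)=G(v)\mu^{-|v|},$$
and scale $G$ so that the largest of the numbers $H(v)$ and $G(c^\ell)$ is 1. Then $\psi(\alpha,j)\le\mu^{-j}$ for $j\ge0$.

### B. The Contribution of One Label

Fix a word $v$ of length $m<\ell$. For a constant label, (2) gives
$$S(v,c^\ell)\le(z^{u+1}\mu^{2b}+pz)G(\varnothing)+p\sum_{\beta\ne c^\ell}\big(\eta\mu^{b-|a+b-2u|}+z\mu^{a-2u}\big).\tag{3}$$
Since $z^u\mu^b\le1$ and $z^{u+1}=p\eta$, we have $z^{u+1}\mu^{2b}\le z(\mu^b-1)+p\eta\mu^b$. Let $N_c$ count the labels $dc^{\ell-1}$ with $d\ne c$. Each of them has $z\mu^{a-2u}\le z-z\epsilon$. Therefore
$$S(v,c^\ell)\le z(\mu^b-1)+p\big(k(\eta\mu^b+z)-z\epsilon N_c\big).\tag{4}$$

Now let $\alpha$ be a non-constant label with first letter $c$. Put $a=a_c(\alpha)$ and $r=\min(a,b_c(v))$, and let $s$ be the largest overlap of $v$ with $\alpha$. The overlaps not exceeding $a$ are exactly the integers $j\le r$. Call the other overlaps *long*. If $j$ is long, then $j-1$ is not an overlap, since otherwise the first $j$ letters of $\alpha$ would be equal. Hence
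$$\text{the intervals }(\mu^{j-2},\mu^j],\ j\text{ long, are disjoint and lie in }(\mu^r,\mu^s].\tag{5}$$

**Definition 4.** There is a ***link*** from the *source* $\alpha$ to a *target* $\beta\in\mathcal A$, with ***shift*** $g\in\{1,\dots,a\}$, if $\alpha^{(g-1)}$ is a prefix of $\beta$. For such a link put
$$X(\alpha,\beta)=\eta\mu^{r-|r-g+1|}\le\eta\mu^{\min(r,g-1)}.$$

For example, there is a link of shift 1 from $AAACA$ to $AACAA$. Every link has $a_c(\beta)=a-g$, so the two labels determine the shift, and $\beta\ne\alpha$. Also, the source is determined by $\beta$, $c$ and $a$.

**Lemma 3.** If $(k-1)p\le1$, then every non-constant label $\alpha$ satisfies
$$S(v,\alpha)\le\mu^{2r-a}H(\alpha^{(a)})+\sum_{j\text{ long}}(\mu^j-\mu^{j-2})H(\alpha^{(j)})+p\sum_\beta X(\alpha,\beta),\tag{6}$$
where the last sum is over the links from $\alpha$.

*Proof.* Let $w$ be a word of length $n$, $1\le n<\ell$, and let $w^-$ be $w$ without its first letter. The difference $S(w,\beta)-S(w^-,\beta)$ vanishes unless $w$ is a prefix of $\beta$. We claim that it is at most $\eta\mu^n$ in that case.

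For non-constant $\beta$ it equals $\eta z^{-n}\psi(\beta,n)\le\eta\mu^n$. For constant $\beta$, lowering $b$ from $n$ to $n-1$ removes at most a fraction $\eta$ of each term of (2) that depends on $b$. The difference is then at most
$$\eta z^{u+1}\mu^{2n}+(k-1)p\eta^2\mu^n\le\eta\mu^n(z+\eta)=\eta\mu^n.$$

Apply this to $w=\alpha^{(g-1)}$ for $g=1,\dots,a$, and use $TG=\rho(T)G$ with $\rho(T)\ge1$. For $j\le r$ we get
$$\psi(\alpha,j)\le\mu^{-a}H(\alpha^{(a)})+p\eta\sum\mu^{1-g},$$
where the sum is over the links from $\alpha$ with shift $g>j$. Substitute this in (1) and use $\eta\sum_{j\le n}z^{-j}=\mu^{2n}$. This gives the first term of (6), and each link contributes $p\eta\mu^{1-g+2\min(r,g-1)}=pX(\alpha,\beta)$. A long overlap $j$ contributes exactly $\eta\mu^jH(\alpha^{(j)})$. ∎

### C. Paying for the Links

Without links, (5) and (6) would give $S(v,\alpha)\le\mu^m$. We show that the unused part of this estimate covers the links.

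Define the *surplus* of a non-constant label as $E=U+V+Y$, where
$$U=\mu^m-\mu^s,\qquad V=\mu^r-\mu^{2r-a},\qquad Y=\mu^s-\mu^r-\sum_{j\text{ long}}(\mu^j-\mu^{j-2}).$$
For a constant label $c^\ell$ the largest overlap is $s=b_c(v)$, and we put $U=\mu^m-\mu^s$ and $V=Y=0$. All these terms are nonnegative.

The *charge* of a link is $X(\alpha,\beta)$, decreased by $z\epsilon$ if the shift is 1 and the target is constant. If $kp\le1$, then (4) and (6) give
$$\sum_{\alpha\in\mathcal A}S(v,\alpha)\le k\mu^m-\sum_{\alpha\in\mathcal A}E(\alpha)+\frac1k\cdot(\text{total charge}).\tag{7}$$

Reversing every label changes neither the capacity nor the statement of Theorem 2.

**Lemma 4.** After possibly reversing all the labels, the links of shift 1 from any one source have total charge less than $k\epsilon$.

*Proof.* Each such link has $X=\eta<2\epsilon$. So we are done if, in one of the two orientations, no source has more than $k/2$ of them.

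Otherwise, let $d\pi$ be any non-constant label, with $d$ a letter, such that more than $k/2$ labels begin with $\pi$. There is also a word $\pi'$ of length $\ell-1$ with which more than $k/2$ labels end. These two families share at most one label. Hence they share exactly one, each has size $(k+1)/2$, and together they cover $\mathcal A$.

The label $d\pi$ is not constant, so it does not begin with $\pi$. Hence $k\ge3$ and $\pi'=\pi$, and the shared label is constant. The total charge of the links of shift 1 from $d\pi$ is $\frac{k+1}2\eta-z\epsilon$. This is less than $k\epsilon$ exactly when $1+\mu^{-1}<\frac{k+1}2$, which holds. ∎

For the rest of this section we use this orientation.

**Lemma 5.** If there is at least one link, the total charge is less than $k\sum_\alpha E(\alpha)$.

*Proof.* We let the labels pay for the links from the budgets $kE(\alpha)$. Every label, or group of labels, that pays will have something left.

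Let $c$ be the last letter of $v$. A source that does not begin with $c$ has $r=0$, and it pays for all its outgoing links from $kV$. Indeed, if $a\ge2$, then $V\ge\eta$ and there are at most $k-1$ such links, each of charge at most $\eta$. If $a=1$, then $V=\epsilon$ and Lemma 4 applies. When $v=\varnothing$, this argument applies to every source and the proof is complete.

The remaining links have sources that begin with $c$, so $a_c$ strictly decreases along them. In particular, two labels are joined by at most one remaining link. Each label still has $k$ equal *shares*, of size $E$ if it begins with $c$ and of size $U+Y$ otherwise.

Every charge is at most $\eta\mu^m$. So a label whose share is at least $\eta\mu^m$ can pay for all the remaining links at it, of which there are at most $k-1$. This applies to every label with $s\le m-2$. It remains to pay for the links between the other labels.

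*Case 1: $v=c^m$.* No remaining link involves $c^\ell$. Any other label $\alpha$ has share $\mu^m(1-\mu^{-|a_c(\alpha)-m|})$. So the unpaid links join labels with $a_c\in\{m-1,m,m+1\}$. Let $k_-,k_0,k_+$ count the labels other than $c^\ell$ of these three kinds, and let $N$ count the unpaid links.

If $k_-=0$, these links have shift 1 and their sources have share $\epsilon\mu^m$, so Lemma 4 applies. Suppose that $k_-\ge1$. Each target has at most one source of each kind. If $k_+=0$, then $2N\le kk_-$, because $N\le k_-$ and $k\ge2$. If $k_+\ge1$, then
$$2N\le2k_0+4k_-\le(k_-+k_+)k_0+(k_-+k_+)^2\le k(k_-+k_+).$$
In both cases the joint budget $k(k_-+k_+)\epsilon\mu^m$ of the two outer kinds exceeds $N\eta\mu^m$.

*Case 2: $v$ is not constant and begins with $c$.* A label with $s=m$ has $a_c=a_c(v)$, and a label with $s=m-1$ has $a_c=a_c(v)-1$. So each unpaid link goes from the first kind to the second, and each target receives at most one. The target pays, since its budget is at least $k\epsilon\mu^m>\eta\mu^m$.

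*Case 3: $v$ begins with a letter $d\ne c$.* The source of an unpaid link has $s=m-1$. Let $r,a$ be its parameters.

- If $r<a$, its share is at least $\epsilon\mu^m+\epsilon\mu^r>\eta\mu^r$, which pays for the link.
- If $r=a=1$, it pays for all its outgoing links by Lemma 4.
- If $r=a\ge2$, then $v$ begins with $dc^a$ and ends with $c^a$. The target does not begin with $c^a$, so its largest overlap is $m$ rather than $m-1$. Thus it begins with $dc$, and all its long overlaps are at least $a+1$. By (5), it has $Y\ge\mu^{a-1}-1\ge\epsilon\mu^{a-1}$. One share of the source and one of the target together exceed the charge, which is at most $\eta\mu^{a-1}$.

In this case labels with $s=m-1$ pay only as sources, and labels with $s=m$ only as targets. So no share is used twice. ∎

### D. Proof of Theorem 2

Suppose that $kp\le1$. Call a word $v$ *maximal* if $H(v)=1$. Such a word exists. Indeed, if the normalization is attained at $G(c^\ell)=1$, then (3) gives
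$$1\le S(\varnothing,c^\ell)\le pG(\varnothing)+(k-1)p,\tag{8}$$
and so $G(\varnothing)=1$.

For a maximal word $v$, Lemma 2, (7) and Lemma 5 give
$$\mu^m\le p\sum_\alpha S(v,\alpha)\le kp\,\mu^m.$$
Hence $kp=1$. This proves that $kp\ge1$ always.

Now let $kp=1$ and $k\ge2$. Then all the estimates above are equalities at every maximal word. In particular there are no links, and every surplus is zero.

Suppose that $c^\ell\in\mathcal A$, and let $\beta$ be another label. Equality between (3) and (4) forces $a_c(\beta)=2u$ and $b_c(v)=0$. Then $U(c^\ell)=0$ gives $v=\varnothing$, and so $V(\beta)>0$, a contradiction. Thus no label is constant.

For every maximal $v$ and every label $\alpha$ we now have $s=m$ and $r=a$, and $\alpha^{(a)}$ is maximal by (6). So $v$ is a nonempty prefix of every label, and $a$ is the length of the first run of $v$. In particular, all labels have the same first letter $c$ and the same $a$.

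The words $\alpha^{(a)}$ are maximal and have equal lengths, so they all equal one word $v'$, which is a prefix of every label. If $v'$ were not constant, it would also determine the first $a+1$ letters of every label, and we would have $k=1$. Hence $v'=c^a$, so $a=u$ and the labels have the stated form. The converse follows from Example 2. ∎

## V. The Optimal Sets of Long Labels

In this section we solve Problem 1 for any number of labels over any alphabet, provided that the labels are long.

**Theorem 3.** There is an absolute constant $C$ such that the following holds for all $k\ge2$, $q\ge2$ and $\ell\ge k^C$. A set of $k$ labels in $\Sigma_q^\ell$ is optimal if and only if it is centered. Consequently, $t(k,\ell,q)=\log_2\lambda$, where $\lambda$ is the largest real root of the polynomial $\det D(x)$ of Theorem 1.

We first solve a discrete problem that governs the capacity of padded sets to first order. We then show that optimal sets are padded.

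### A. Choosing the Paddings

For a padded set put $\Phi=\sum_{i,j}\min(b_i,a_j)$. A star marks quantities that belong to a centered set.

**Lemma 6.** Let $k\ge2$ and $\ell\ge3k$. A padded set with distinct cores has $\Phi\le\Phi^*$, with equality only if it is centered.

*Proof.* Let $e_1\le\dots\le e_{2k}$ list all the $a_i$ and $b_i$, and put $Q_n=e_1+\dots+e_n$. Let $A_y$ and $B_y$ count the indices with $a_i\ge y$ and with $b_i\ge y$. Since $\lfloor M^2/4\rfloor=\sum_{j=1,3,\dots}(M-j)^+$ for integers $M\ge0$,
$$\Phi=\sum_{y\ge1}A_yB_y\le\sum_{y\ge1}\big\lfloor(A_y+B_y)^2/4\big\rfloor=\sum_{n\text{ odd}}Q_n.\tag{9}$$
Equality holds if and only if $|A_y-B_y|\le1$ for all $y$. When all $|a_i-b_i|\le1$, this is the last condition in Definition 3.

Let $w_1\le\dots\le w_k$ list the sums $a_i+b_i$. The cores are distinct, so $w_i\le w_i^*$. For every integer $y$,
$$\sum_n(y-e_n)^+\ge\sum_i(2y-w_i)^+\ge\sum_i(2y-w_i^*)^+=\sum_n(y-e_n^*)^+.\tag{10}$$
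As $Q_n=\max_y\big(ny-\sum_j(y-e_j)^+\big)$, we get $Q_n\le Q_n^*$ for all $n$. Hence $\Phi\le\Phi^*$.

Suppose that equality holds, so that $Q_n=Q_n^*$ for odd $n$. Assume that $Q_n<Q_n^*$ for some even $n<2k$, and take the least such $n$. Then
$$e_{n-1}^*=e_{n-1}\le e_n<e_n^*,\qquad e_{n+1}^*<e_{n+1}\le e_{n+2}\le e_{n+2}^*.$$
So $y=e_n^*$ appears at most twice in the list $e^*$, and it is neither its smallest nor its largest value. But the values of $w^*$ form an interval of integers, which must then contain $2y-1$, $2y$ and $2y+1$. Thus $y$ appears at least four times, a contradiction. Therefore $e_n=e_n^*$ for all $n<2k$.

It follows that (10) is an equality at $y=e_{2k-1}^*$. Since $2y\ge w_{k-1}^*$, this gives $w_i=w_i^*$ for $i<k$. We also have $w_k=\ell-1=w_k^*$. For $q\ge3$ this holds because $w_{k-1}=\ell-1$. For $q=2$ it holds because $w_{k-1}=\ell-2$ and there is only one core of length two.

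So the cores are as short as possible, and $e=e^*$. Hence $\sum_i(a_i-b_i)^2=2\sum_ne_n^2-\sum_iw_i^2$ is the same as for a centered set, which forces $|a_i-b_i|\le1$ for all $i$. Equality in (9) gives the remaining condition. ∎

### B. The Structure of Optimal Sets

All centered sets have the same capacity, so it is enough to show that optimal sets are centered. If Theorem 3 fails, there is a sequence of triples $(k,\ell,q)$ with $k\ge2$ and $\log\ell/\log k\to\infty$, each with an optimal set $\mathcal A$ that is not centered. We fix such a sequence and pass to subsequences freely.

Call a quantity *small* if it is $O(\ell^{-\theta})$ for some fixed $\theta>0$, uniformly over the labels. A small quantity stays small when multiplied by $\ell^{o(1)}$, and in particular by a fixed power of $k$. Write $j\approx j'$ if $\eta(j-j')$ is small.

Let $z=1/\lambda(\mathcal A)$. Since $\mathcal A$ is optimal, Lemma 1 gives
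$$p\rho(B^*)\le1.\tag{11}$$
The entries of $B^*$ are at least $z^k$. With Theorem 2 we get $1\le kp\le z^{-k}$. The first inequality gives $\eta\le ke^{-\eta u}$, so $\eta=O(\log\ell/\ell)$. Hence $\eta$, $kp-1$ and $z^u=p\eta/z$ are small. In particular $\eta u\to\infty$, and $(k-1)p\le1$, so Lemma 3 applies.

**Lemma 7.** The set $\mathcal A$ is padded, its cores are distinct, and $h\approx u$.

*Proof.* Call a word $v$ *full* if $1-H(v)$ is small. A full word exists, by the normalization and (8). By (4)–(6), each $S(v,\alpha)\mu^{-m}$ exceeds 1 by at most a small amount. Since $G(v)\le p\sum_\alpha S(v,\alpha)$, it follows that
$$1-S(v,\alpha)\mu^{-m}\ \text{ is small for every full }v\text{ and every label }\alpha.\tag{12}$$

*Step 1: no label is constant.* Let $c^\ell\in\mathcal A$ and let $v$ be full. By (3),
$$S(v,c^\ell)\mu^{-m}\le\mu^{m-2u}G(\varnothing)+p\mu^{-m}\Big(1+\sum_{\beta\ne c^\ell}\mu^{a_c(\beta)-2u}\Big)+kp\eta.$$
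If $m\ge u$, the middle term is small, so $\varnothing$ is full. We may therefore assume that $m<u$. Then the first term is small, and (12) forces $m\approx0$ and $a_c(\beta)\approx2u$ for every other label $\beta$. Such a label has no long overlaps, and (6) shows that $S(v,\beta)\mu^{-m}$ is small. This contradicts (12).

*Step 2: for every full $v$ and every label $\alpha$, there is an overlap $j\approx m$, $j\ge0$, such that the first $j$ letters of $\alpha$ have period 2.* Here period 2 means that letters at distance two are equal.

Put $\sigma=1-\mu^{r-m}$, and $J_j=(\mu^{j-m-2},\mu^{j-m}]$ for long $j$. These intervals are disjoint, lie in $(1-\sigma,1]$, and have length at most $\eta$. By (6) and (12), there is a small $\omega\ge\eta$ with
$$\mu^{2r-a-m}H(\alpha^{(a)})+\sum_j|J_j|H(\alpha^{(j)})\ge1-\omega.\tag{13}$$
The first term is at most $1-\sigma$. So the $J_j$ leave at most length $\omega$ of $(1-\sigma,1]$ uncovered, and
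$$\sum_j|J_j|\big(1-H(\alpha^{(j)})\big)\le\omega.\tag{14}$$

If $\sigma\le10\omega$, take $j=r$. Otherwise consider the intervals $J_j$ that meet $(1-10\omega,1]$. If $j-2$ is not a long overlap, there is an uncovered interval of length at least $|J_j|/3$ directly below $J_j$. If this held for all of them, they would cover at most $3\omega+\eta$ of $(1-10\omega,1]$, which is too little. So $j$ and $j-2$ are both overlaps for some $j\approx m$, and this gives period 2.

*Step 3: $\sigma$ is small for every full $v$ and every label.* Otherwise we may assume that $\sigma\ge\ell^{-o(1)}$ for some label. Its overlap from Step 2 exceeds $r$, so the corresponding prefix is not constant. It therefore alternates between two letters $c,d$. Then $v$ ends with $cd$ or $dc$, so every label has $r\le1$. Hence every label has $\sigma\ge\ell^{-o(1)}$, and begins with a word of length $\approx m$ that alternates between $c$ and $d$.

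Fix a label $\alpha$. The intervals $J_j$ inside $(1-\sigma,1-\sigma/2]$ have total length at least $\sigma/2-2\omega$. By (14), $\alpha^{(j)}$ is full for one of them, and this $j$ satisfies $m-j\ge\sigma/(2\eta)$. Step 2, applied to $\alpha^{(j)}$, shows that $\alpha$ has a suffix of period 2 and length $\approx2u-j$. This suffix and the alternating prefix share at least $\sigma/(3\eta)\ge2$ positions. So all of $\alpha$ alternates.

Thus $k=2$, and $\mathcal A$ consists of the two alternating words in $c,d$. The maximal alternating stretches of length at least $\ell$ in a sequence are disjoint, and they determine its labeling sequence. Hence $z+2z^\ell/\eta\ge1$, that is, $p^2\ge z/2$. This contradicts $p\to1/2$ and $z\to1$.

*Step 4: $\mathcal A$ is padded.* By Step 3 and (13), for every full $v$ and every label $\alpha$ we have $r\approx a\approx m$, and $\alpha^{(a)}$ is full. Apply this again to the full word $\alpha^{(a)}$, which has length $2u-a$. With the label $\alpha$ it gives $a\approx u$. With any label $\beta$, it shows that $\alpha$ ends with a run of the first letter of $\beta$, of length $\approx u$. So all the labels begin and end with runs of one letter $c$, of lengths $\approx u$. Since $\eta u\to\infty$, their cores have length $o(u)$. Hence $\mathcal A$ is padded and $h\approx u$.

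*Step 5: the cores are distinct.* Suppose that there are at most $k-1$ different cores. A labeling sequence is determined by the cores of the label occurrences, their positions, and the paddings present on each side of each of them.

By Lemma 1, consecutive cores are separated by at least $h$ positions. A gap of length at most $2h$ consists only of letters $c$, so its length determines the paddings present in it. A longer gap allows at most $(k+1)^2$ possibilities. Therefore
$$1\le(k-1)\,\frac{z^h+(k+1)^2z^{2h}}{\eta}.$$
The right side differs from $1-1/k$ by a small amount, a contradiction. ∎

### C. Proof of Theorem 3

Put $\tau=\ln(1/z)$, $m_{ij}=\min(b_i,a_j)-u$ and $\Delta=u-h$. All the $a_i$ and $b_i$ lie in $[h,2u-h]$, so $|m_{ij}|\le\Delta$. By Lemma 7, $\tau\Delta$ is small.

The entries $B_{ij}=e^{\tau m_{ij}}$ are $1+O(\tau\Delta)$. The same then holds for the entries of the Perron vector $f$ of $B$, scaled to have mean 1. Hence
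$$\rho(B)=k+\frac1k\sum_{i,j}(B_{ij}-1)f_j=k+\frac\tau k(\Phi-k^2u)+O(k\tau^2\Delta^2).$$
The same expansion holds for a centered set, which has $\Delta^*\le k$. By Lemma 1 and (11), $\rho(B)=1/p\ge\rho(B^*)$. Thus
$$\Phi\ge\Phi^*-O\big(k^2\tau(\Delta^2+k^2)\big).\tag{15}$$

Now $m_{ij}+m_{ji}\le a_i+b_i-2u\le0$ for all $i,j$, and $m_{ii}=-\Delta$ for some $i$. So $\Phi\le k^2u-\Delta$, while $\Phi^*\ge k^2u-k^3$. Since $k^2\tau\Delta$ is small, (15) gives $\Delta=O(k^3)$.

The error term in (15) is therefore small. Both $\Phi$ and $\Phi^*$ are integers, so $\Phi\ge\Phi^*$. By Lemma 6 the set $\mathcal A$ is centered, contrary to its choice. ∎

## VI. Conclusion

We proved an upper bound on the capacity of any $k$ labels of length $\ell$. We also determined the maximal capacity and the optimal labels in two ranges: odd $\ell$ with $k<q$, and $\ell\ge k^C$ over any alphabet. The centered sets are optimal in both.

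The rest of Problem 1 remains open, and centered sets are not always optimal there. For $k=\ell=2$ and $q\ge3$ they give $\lambda\approx2.148$, whereas the maximum found in [2] is $\lambda\approx2.206$. It is natural to ask whether Theorem 3 already holds for $\ell\ge C\log k$, and whether for $k<q$ only finitely many pairs $(k,\ell)$ are exceptional.
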